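\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Existence and nonexistence of stationary measures for oscillator chains with a heat bath at infinite temperature}
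\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a chain of $n+1$ anharmonic oscillators with a Langevin heat bath at one end and a white noise force without friction at the other. The pinning and coupling potentials grow like $|x|^{2k}$ and $|x|^{2\ell}$. For two oscillators with harmonic coupling, Hairer found that a stationary measure may or may not exist, depending on $k$ and on the strength of the forcing. We treat chains of any length and anharmonic couplings. A stationary measure with all polynomial moments exists for every forcing strength if $k$ is below an explicit exponent $k_*(n,\ell)>\ell$. For polynomial potentials with $k>2n\ell/(2n-1)$ there is no stationary measure, however weak the forcing. For $n=1$ and $k=2\ell$ we compute the critical forcing strength. These results settle the existence problem for polynomial potentials whenever $n=1$ or $\ell\le 2n-2$, and so for chains of every length when the coupling has degree at most four.
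\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

A chain of oscillators between two heat baths is a standard model of heat conduction. Suppose that the friction is removed from one of the baths and its noise is kept. That bath then supplies energy at a fixed mean rate, whatever the state of the chain, and it can be regarded as having infinite temperature. A steady state is possible only if the chain carries all of this energy to the other end. Whether it does so depends on the nonlinearity. An oscillator in a stiff potential moves faster as it gains energy, and its neighbors respond less and less to its motion.

We study this question for the Hamiltonian
\[
H(q,p)=\sum_{i=0}^n\Big(\frac{p_i^2}{2}+V(q_i)\Big)+\sum_{i=1}^n W(r_i),\qquad r_i=q_i-q_{i-1},
\]
where $n\ge1$. The state $x_t=(q(t),p(t))\in\R^{2n+2}$ solves
\begin{equation}\label{eq:SDE}
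\dee q=p\,\dee t,\qquad \dee p=-\nabla_qH\,\dee t-\gamma p_0e_0\,\dee t+\dee\xi,\qquad
\xi_t=\sqrt{2\gamma T}\,B^0_te_0+\sqrt{2\gamma T_\infty}\,B^1_te_n .
\end{equation}
Here $e_0,\dots,e_n$ is the standard basis of $\R^{n+1}$, $B^0$ and $B^1$ are independent Brownian motions, and $\gamma,T,T_\infty>0$. The parameter $T_\infty$ measures the strength of the undamped forcing. We write $\Lc$ for the generator and $\Pc_t$ for the Markov semigroup, so that
\begin{equation}\label{eq:LH}
\Lc H=\gamma(T+T_\infty)-\gamma p_0^2 .
\end{equation}
A stationary measure always means an invariant probability measure.

Hairer \cite{H09} introduced this model and analyzed it for $n=1$ and quadratic $W$. In that case the only oscillator besides the forced one is damped. For $n\ge2$ there are oscillators in between, which feel no friction and can store energy themselves. We first give a sufficient condition for existence that applies to every length and to general growth exponents. We then prove a nonexistence theorem for polynomial potentials. Finally, we find the critical forcing strength for two oscillators with a polynomial coupling of any degree.

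\subsection{Main results}

\begin{assumption}\label{a:growth}
The potentials $V$ and $W$ are smooth. There are real numbers $k,\ell\ge1$ such that $V''(x)/|x|^{2k-2}$ and $W''(x)/|x|^{2\ell-2}$ lie between two positive constants for all large $|x|$.
\end{assumption}

We add constants so that $V\ge1$ and $W\ge0$. Put $\sigma=2\ell-1$ and
\begin{equation}\label{eq:kstar}
k_*(n,\ell)=1+\frac{\sigma^n}{2(1+\sigma+\dots+\sigma^{n-1})-1}.
\end{equation}
Then $k_*(n,\ell)>\ell$, $k_*(1,\ell)=2\ell$, and $k_*(n,1)=2n/(2n-1)$.

\begin{theorem}\label{thm:exist}
Let Assumption~\ref{a:growth} hold with $k<k_*(n,\ell)$. For all $\gamma,T,T_\infty>0$, equation \eqref{eq:SDE} has a stationary measure $\mu$ such that $\int H^m\,\dee\mu<\infty$ for every $m$.
\end{theorem}

Our other results concern polynomials, which need not be even or convex.

\begin{assumption}\label{a:poly}
The potentials $V$ and $W$ are polynomials with leading terms $x^{2k}/(2k)$ and $\alpha x^{2\ell}/(2\ell)$, where $k>\ell\ge1$ are integers and $\alpha>0$.
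\end{assumption}

Any positive leading coefficient of $V$ can be brought to this form by rescaling $(q,p)$.

\begin{theorem}\label{thm:nonexist}
Let Assumption~\ref{a:poly} hold with
\begin{equation}\label{eq:super}
k>\frac{2n\ell}{2n-1}.
\end{equation}
Then \eqref{eq:SDE} has no stationary measure, for any $\gamma,T,T_\infty>0$.
\end{theorem}

\begin{theorem}\label{thm:critical}
Let Assumption~\ref{a:poly} hold with $n=1$ and $k=2\ell$. Then \eqref{eq:SDE} has a stationary measure if and only if
\begin{equation}\label{eq:Tc}
T_\infty<T_c:=\frac{\alpha^2}{k}\,\frac{\int_0^{\pi/2}\varphi^2(\cos\varphi)^{1/k-1}\,\dee\varphi}{\int_0^{\pi/2}(\cos\varphi)^{1/k-1}\,\dee\varphi}.
\end{equation}
\end{theorem}

If $\ell\le2n-2$, every integer $k>\ell$ satisfies \eqref{eq:super}. This gives the following dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $V$ and $W$ be polynomials of positive even degree with positive leading coefficients, and suppose that $\deg W\le4(n-1)$. Then \eqref{eq:SDE} has a stationary measure if and only if $\deg V\le\deg W$.
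\end{corollary}

For example, take quartic pinning and harmonic coupling. Two oscillators reach a steady state under weak forcing \cite{H09}, but three or more never do.

\begin{remark}\
\begin{itemize}
\item[(a)] For polynomials, the only cases that we leave open are $n\ge2$ and $\ell<k\le2n\ell/(2n-1)$. The first of them is $n=2$, $\deg W=6$, $\deg V=8$.
\item[(b)] We do not prove nonexistence for non-polynomial potentials. In particular, we do not claim that $k_*$ is sharp among real exponents when $n\ge2$. The averaging in Section~\ref{sec:energy} uses arbitrarily many derivatives of the rescaled potentials, and $|x|^{2k}$ has only finitely many if $k\notin\Z$.
\end{itemize}
\end{remark}

\subsection{Outline of the proofs}\label{sec:outline}

Implicit constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on the parameters of \eqref{eq:SDE}, but not on the energy level under consideration.

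\subsubsection*{A lower bound on the dissipation}

By \eqref{eq:LH}, the main task in Theorem~\ref{thm:exist} is to show that $p_0^2$ is large on average whenever $H$ is large. Let $K=\max(k,\ell)$. At energy $E$, the highest frequency in the chain is of order $\omega=E^{1/2-1/(2K)}$. An oscillation of amplitude $a\gg1$ exerts a force of order $a^\sigma$ on the next oscillator. At frequency $\omega$, this force produces an amplitude of order $a^\sigma/\omega^2$. We therefore define
\begin{equation}\label{eq:amplitudes}
a_n=E^{1/(2K)},\qquad a_{i-1}=a_i^\sigma/\omega^2,
\end{equation}
and define $\beta$ by $(\omega a_0)^2=E^\beta$. Solving the recursion gives
\[
K\beta=\sigma^n-(K-1)\big(2(1+\dots+\sigma^{n-1})-1\big),
\]
so $\beta>0$ exactly when $k<k_*$. In Section~\ref{sec:exist} we prove that this calculation gives a lower bound for every initial condition.

\begin{proposition}\label{prop:diss}
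Under the hypotheses of Theorem~\ref{thm:exist}, fix $0<\eta<\min(\beta/2,1/(2K))$. If $E=H(x_0)$ is large and $\sup_{t\le1}|\xi_t|\le E^\eta$, then
\[
\int_0^1p_0^2\,\dee t\gtrsim E^\beta .
\]
\end{proposition}

\subsubsection*{Trapping energy in the forced oscillator}

Under Assumption~\ref{a:poly}, write
\[
G=\frac{p_n^2}{2}+V(q_n),\qquad A=G^{1/(2k)},\qquad h=\sum_{i<n}\Big(\frac{p_i^2}2+V(q_i)\Big),\qquad \eps=\frac1{4k}.
\]
For a large constant $G_0$, let
\[
\Dc=\{G\ge G_0,\ h\le G^{1-\eps}\}.
\]
On this set the forced oscillator is much faster than the others. We call the setting of Theorem~\ref{thm:nonexist} \emph{supercritical} and that of Theorem~\ref{thm:critical} \emph{critical}. Section~\ref{sec:energy} corrects $G$ so that its drift becomes almost constant.

\begin{proposition}\label{prop:F}
In both cases there is a smooth function $F$ on $\{G\ge G_0\}$ such that, on $\Dc$,
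\begin{equation}\label{eq:Fclose}
|F-G|\lesssim A^{2\ell},\qquad |\nabla_p(F-G)|\lesssim A^{2\ell-k},
\end{equation}
and
\begin{equation}\label{eq:LF}
\Lc F=\begin{cases}\gamma T_\infty+O(A^{-1})&\text{in the supercritical case},\\
\gamma(T_\infty-T_c)+O(A^{-\eps})&\text{in the critical case}.\end{cases}
\end{equation}
\end{proposition}

To deduce nonexistence, we must keep the process in $\Dc$ for times comparable to $G$. The cold bath injects energy at rate $\gamma T$, so the elementary estimate allows $h$ to become as large as $G$ in that time. For long chains we have no Lyapunov function that would bring $h$ back down. We use the second law of thermodynamics in its place: with high probability, the net heat drawn from the cold bath is at most of the order of the logarithm of the available phase space volume. In the supercritical case, \eqref{eq:LF} says that the forced oscillator keeps almost all the energy supplied by the other bath. Energy balance then bounds $h$, with no information on the dynamics in the middle of the chain.

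Section~\ref{sec:nonexist} turns this argument into excursions of infinite mean length. Section~\ref{sec:critical} proves the existence part of Theorem~\ref{thm:critical}.

\subsection{Previous work and discussion}

The closest work is \cite{H09}. For $n=\ell=1$, Hairer proved existence for $0<k<2$ and nonexistence for $k>2$. At $k=2$ he found the critical value of $T_\infty$, which is \eqref{eq:Tc} with $k=2$, leaving aside the case of equality. He also obtained precise tails and convergence rates, which we do not study. He remarks that existence can be shown when the coupling grows at least as fast as the pinning. The main content of Theorem~\ref{thm:exist} is therefore the range $\ell<k<k_*$.

For two baths at finite temperatures, existence was proved in \cite{EPR,EH,RBT,Car}, and for networks in \cite{CEHR}, under hypotheses that include $k\le\ell$. Deducing existence from the dissipation along high-energy trajectories is the method of \cite{RBT,Car}. Their lower bounds come from a scaling limit, and for $k>\ell$ the oscillators decouple in that limit. Hairer and Mattingly \cite{HM} studied strong pinning with harmonic coupling at finite temperatures. Their formal calculation of the decay of a localized oscillation predicts the exponent $2n/(2n-1)$, and \eqref{eq:amplitudes} extends it to anharmonic coupling.

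Correcting the energy of a fast degree of freedom is a technique used in \cite{HM,H09} and, for short rotor chains, in \cite{CEP,CE}. We use classical one-frequency averaging to high order \cite{Nei}. The idea of following the interaction range through the normal form, in order to bound the loss to a distant damped site, appears in the work of Cuneo, Eckmann and Wayne on deterministic rotor chains \cite{CEW}. Lemma~\ref{lem:heat} is a version of the integral fluctuation theorem \cite{Kur,Sei}, and the submartingale in Section~\ref{sec:excursions} is of Lamperti type \cite{Lam}.

\section{Existence of stationary measures}\label{sec:exist}

This section uses only Assumption~\ref{a:growth}. We collect energy estimates in Section~\ref{sec:basic}, pass a velocity bound from one oscillator to the next in Section~\ref{sec:bond}, and prove Theorem~\ref{thm:exist} in Section~\ref{sec:concl}.

\subsection{Energy estimates}\label{sec:basic}

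By \eqref{eq:LH}, solutions are global, and $\Pc_t$ is Feller. For integers $m\ge1$,
\begin{equation}\label{eq:LHm}
\Lc H^m\le-\gamma mH^{m-1}p_0^2+Cm^2H^{m-1},
\end{equation}
with $C$ independent of $m$. Induction on $m$ and Doob's inequality give
\begin{equation}\label{eq:moments}
\E_xH(x_t)^m\le(H(x)+Cmt)^m,\qquad
\P_x\Big(\sup_{s\le t}H(x_s)\ge R\Big)\le\Big(\frac{H(x)+Cmt}{R}\Big)^m .
\end{equation}

\begin{lemma}\label{lem:unit}
Fix $0<\eta<1/(2K)$. Let $E$ be large, $H(x_0)\le E$, and $\sup_{t\le1}|\xi_t|\le E^\eta$. Then $H(x_t)\lesssim E$ on $[0,1]$. If $H(x_0)=E$, then $H(x_t)\approx E$ on $[0,1]$ and $\int_0^1|p|^2\,\dee t\gtrsim E$.
\end{lemma}

\begin{proof}
Put $\tilde p=p-\xi$ and $\tilde H=H(q,\tilde p)$. Then
\[
\Big|\frac{\dee\tilde H}{\dee t}\Big|=|\nabla_qH\cdot\xi-\gamma\tilde p_0p_0|\lesssim\tilde H^{1-1/(2K)}E^\eta+\tilde H+E^{2\eta}.
\]
The right side is $O(\tilde H)$ whenever $\tilde H\ge E^{2K\eta}$. Gr\"onwall's inequality gives the bounds on $H$.

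Now let $H(x_0)=E$. We have
\[
\frac{\dee}{\dee t}(q\cdot\tilde p)=p\cdot\tilde p-q\cdot\nabla_qH-\gamma q_0p_0,\qquad q\cdot\nabla_qH\ge c\big(H-\tfrac12|p|^2\big)-C .
\]
Integrate against a fixed nonnegative bump function supported in $(0,1)$. Since $|q|\lesssim E^{1/2}$, we obtain
\[
E\lesssim\|p\|_{L^2(0,1)}^2+E^{1/2}\big(\|p\|_{L^2(0,1)}+E^\eta\big).
\]
This proves the last claim, because $\eta<1/2$.
\end{proof}

\subsection{Passing through one bond}\label{sec:bond}

Assume the hypotheses of Proposition~\ref{prop:diss}, and put $\zeta=E^\eta$. Since $a_n^{\sigma-1}\le\omega^2$, we have $a_0\le a_1\le\dots\le a_n$. As $E\to\infty$, we also have $\zeta=o(\omega a_0)$ and $a_1=(\omega^2a_0)^{1/\sigma}\to\infty$.

\begin{lemma}\label{lem:window}
Let $I\subset[0,1]$ be an interval with $|I|\approx1/\omega$ and $\sup_I|p|\gtrsim E^{1/2}$. Then $\int_Ip_0^2\,\dee t\gtrsim E^\beta|I|$.
\end{lemma}

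\begin{proof}
Let $P_i=\max_{j\le i}\sup_I|p_j|$. Write $f_i=W'(r_i)$, with $f_0=f_{n+1}=0$, and let $\osc$ denote oscillation over $I$. The drift of $p_j$ is
\[
-V'(q_j)-f_j+f_{j+1}-\gamma p_0\mathbf 1_{j=0}.
\]
Lemma~\ref{lem:unit} gives $|V''(q_j)|+|W''(r_j)|\lesssim\omega^2$. Therefore
\begin{equation}\label{eq:osc}
\osc V'(q_j)+\osc f_j+\osc p_0\lesssim\omega P_i\qquad(j\le i).
\end{equation}
We prove by downward induction on $i$ that
\begin{equation}\label{eq:ind}
P_i\gtrsim\omega a_i\qquad\text{and}\qquad\osc f_{i+1}\lesssim\omega P_i .
\end{equation}
This holds for $i=n$, because $\omega a_n=E^{1/2}$.

Suppose that \eqref{eq:ind} holds for some $i$. For $j\le i$, the drift of $p_j$ has oscillation $O(\omega P_i)$. Integrating the equation for $p_j$ shows that its mean over $I$ is $O(\omega(P_i+\zeta))=O(\omega P_i)$. Hence
\begin{equation}\label{eq:lip}
|p_j(t)-p_j(s)|\le C\omega P_i|t-s|+2\zeta\qquad(j\le i,\ s,t\in I).
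\end{equation}

Let $i\ge1$. If $P_i\le4P_{i-1}$, then \eqref{eq:ind} for $i-1$ follows from $a_{i-1}\le a_i$ and \eqref{eq:osc}. Otherwise $P_i=\sup_I|p_i|$. By \eqref{eq:lip}, there is an interval $J\subset I$ with $|J|\approx1/\omega$ on which $|p_i|\ge P_i/2$. On $J$, the derivative $\dot r_i=p_i-p_{i-1}$ has constant sign and modulus at least $P_i/4$. We take the sign to be positive; the other case is the same.

Put $d=P_i/\omega\gtrsim a_i$ and $\rho=\sup_I|r_i|$. Then $\rho\gtrsim d$ and $\osc r_i\lesssim d$, so
\begin{equation}\label{eq:upper}
\osc f_i\lesssim d\rho^{\sigma-1}.
\end{equation}
For a matching lower bound we use
\begin{equation}\label{eq:mono}
W'(x)-W'(y)\gtrsim(x-y)(|x|+|y|)^{\sigma-1}\qquad\text{when }x-y\text{ is large}.
\end{equation}
To see this, integrate $W''$ over the quarter of $[y,x]$ next to the endpoint of larger modulus, and note that the negative part of $W''$ is integrable.

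Let $J_-$ and $J_+$ be the first and last thirds of $J$. For $s\in J_-$ and $t\in J_+$ we have $r_i(t)-r_i(s)\gtrsim d$. Moreover $|r_i(t)|+|r_i(s)|\ge\max(cd,\rho-Cd)\gtrsim\rho$. Since $d$ is large, \eqref{eq:mono} gives
\[
f_i(t)-f_i(s)\gtrsim d\rho^{\sigma-1}.
\]
Average the equation for $p_{i-1}$ over $J_+$ and over $J_-$, and subtract. By \eqref{eq:osc} with $i-1$ in place of $i$,
\begin{equation}\label{eq:lower}
d\rho^{\sigma-1}\lesssim\omega(P_{i-1}+\zeta).
\end{equation}
The left side is at least a constant times $a_i^\sigma=\omega^2a_{i-1}$, which is much larger than $\omega\zeta$. We may therefore drop $\zeta$ from \eqref{eq:lower}. Together with \eqref{eq:upper}, this proves \eqref{eq:ind} for $i-1$.

Finally, \eqref{eq:lip} with $i=0$ shows that $|p_0|\ge P_0/2\gtrsim\omega a_0$ on a fixed proportion of $I$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:exist}}\label{sec:concl}

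\begin{proof}[Proof of Proposition~\ref{prop:diss}]
By Lemma~\ref{lem:unit}, there is $c>0$ such that the set $\{t\le1:|p(t)|^2\ge cE\}$ has measure at least $c$. Divide $[0,1]$ into $\lceil\omega\rceil$ equal intervals. A proportion at least $c$ of them meet this set. Apply Lemma~\ref{lem:window} to each of these and add the results.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The noise bound in Proposition~\ref{prop:diss} holds with probability at least $1/2$ when $E$ is large. On this event $H(x_t)\approx E$ for $t\le1$. It follows from \eqref{eq:LHm} and \eqref{eq:moments} that
\[
\Pc_1H^m\le H^m-c_mH^{m-1+\beta}+C_m .
\]
Hence, for fixed $x$ and each $m$, the measures $N^{-1}\sum_{j<N}\Pc_j(x,\cdot)$ have uniformly bounded moments $H^{m-1+\beta}$. They are tight. By the Feller property, any limit point $\mu_1$ is invariant for $\Pc_1$, and it has all moments. The measure $\mu=\int_0^1\mu_1\Pc_t\,\dee t$ is stationary, and it has all moments by \eqref{eq:moments}.
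\end{proof}

\section{The corrected energy}\label{sec:energy}

We now prove Proposition~\ref{prop:F}. Section~\ref{sec:series} sets up a class of formal series, Section~\ref{sec:normal} averages the Hamiltonian, and Section~\ref{sec:baths} adds the baths. Assumption~\ref{a:poly} holds for the rest of the paper. In this section we write
\[
\kappa=k-1\ge1,\qquad\delta=2(k-\ell)\ge2,\qquad s=k-n\delta .
\]
Thus $s\le-1$ in the supercritical case and $s=0$ in the critical case.

\subsection{A class of formal series}\label{sec:series}

Let $\{f,g\}=\nabla_qf\cdot\nabla_pg-\nabla_pf\cdot\nabla_qg$ and $Xf=\{f,G\}$. For large $A$, the level sets of $G$ in the $(q_n,p_n)$ plane are closed orbits of $X$. Let $\theta\in\R/\Z$ be the time since crossing $\{q_n=0,\,p_n>0\}$, divided by the period. Then $X=\Omega(A)\partial_\theta$.

The rescaled potential $A^{-2k}V(Ax)$ is a polynomial in $(1/A,x)$, equal to $x^{2k}/(2k)$ at $1/A=0$. Consequently $q_n/A$, $p_n/A^k$ and $(\Omega/A^\kappa)^{\pm1}$ are smooth functions of $(1/A,\theta)$ up to $1/A=0$. The Jacobian matrix of $(\log A,\theta)\mapsto(q_n,p_n)$ is $\operatorname{diag}(A,A^k)$ times a matrix that is smooth and invertible up to $1/A=0$.

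Let $y=(q_i,p_i)_{i<n}$. A \emph{monomial} is a function
\[
A^j\,\psi(1/A,\theta)\prod_{i<n}q_i^{\alpha_i}p_i^{\alpha_i'},
\]
where $j\in\Z$ and $\psi$ is smooth up to $1/A=0$. Its \emph{weight} is $w=\sum_i(\alpha_i+k\alpha_i')$, its \emph{degree} is $j+w$, and its \emph{order} is $j+(1-\eps)w$. The order never exceeds the degree, and a monomial of order $m$ is $O(A^m)$ on $\Dc$.

We filter the algebra of finite sums of monomials by order and pass to its completion. The elements of the completion are formal series of monomials whose orders tend to $-\infty$. Such a series has degree, or order, at most $m$ if it can be written using only monomials with that property.

Let $\avg{\cdot}$ be the average over $\theta$, and put $\Pi f=f-\avg f$. The following rules are immediate from the preceding description.
\begin{itemize}
\item[(i)] For $0\le i\le n$, the derivative $\partial_{q_i}$ lowers the degree by $1$ and the order by at least $1-\eps$. The derivative $\partial_{p_i}$ lowers the degree by $k$ and the order by at least $k(1-\eps)$.
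\item[(ii)] In a bracket, the degrees add and then drop by $k+1$. The orders add and then drop by at least $(k+1)(1-\eps)$.
\item[(iii)] The average raises neither degree nor order. The operator $X$ raises both by $\kappa$, and its inverse on series of mean zero lowers both by $\kappa$.
\end{itemize}
We will use the order to prove convergence and the degree to estimate the results.

\subsection{Averaging the Hamiltonian}\label{sec:normal}

Write $L_\chi f=\{f,\chi\}$ and $\nu=2k(1-\eps)$. The function $h$ has degree $2k$, each $W(r_i)$ has degree $2k-\delta$, and $H-G$ has order at most $\nu$.

\begin{lemma}\label{lem:normal}
There is a formal series $\chi$, of order at most $\nu-\kappa$ and degree at most $k+1-\delta$, with the following properties.
\begin{itemize}
\item[(a)] We have $e^{L_\chi}H=G+Z$, where $XZ=0$. The series $Z$ has order at most $\nu$ and degree at most $2k$.
\item[(b)] The series $u=e^{L_\chi}q_0-q_0$ and $v=e^{L_\chi}p_0-p_0$ have degrees at most $s-\kappa$ and $s$, respectively.
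\item[(c)] In the critical case, $\avg{vXu}-T_c$ has order at most $-\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\chi$ has order at most $\nu-\kappa$. By (ii), $L_\chi$ lowers the order by at least $\kappa\eps$. Thus $e^{L_\chi}$ is well defined and preserves products and brackets. Also $L_\chi G=-X\chi$ has order at most $\nu$. The equation $\Pi e^{L_\chi}H=0$ holds if
\begin{equation}\label{eq:fixed}
\chi=X^{-1}\Pi\Big(e^{L_\chi}(H-G)-\sum_{j\ge2}\frac1{j!}L_\chi^{j-1}X\chi\Big).
\end{equation}
The right side again has order at most $\nu-\kappa$. If two such series differ by a series of order at most $m$, their images differ by one of order at most $m-\kappa\eps$. Iteration from $\chi=0$ therefore converges to a solution.

We next track the sites on which $\chi$ depends. Let $\Vc^d$ be the closed subspace of sums $\sum_{j=1}^nf_j$ in which $f_j$ depends only on the sites $n-j,\dots,n$ and has degree at most $d-j\delta$. A bracket with $h$ introduces no new site. A bracket with $\sum_iW(r_i)$ introduces at most one, and its degree is lower by $\delta$. Hence
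\[
\{\Vc^d,H-G\}\subset\Vc^{d+\kappa},\qquad
\{\Vc^d,\Vc^{k+1}\}\subset\Vc^d,\qquad
X^{\pm1}\Pi\Vc^d\subset\Vc^{d\pm\kappa}.
\]
Moreover $\Pi(H-G)=\Pi W(r_n)\in\Vc^{2k}$. The iteration thus preserves $\Vc^{k+1}$, and $\chi\in\Vc^{k+1}$. In particular, $\chi$ has degree at most $k+1-\delta$, and $L_\chi$ lowers degrees by at least $\delta$. This proves (a).

Only the component $j=n$ of $\chi$ depends on site $0$. Therefore $L_\chi q_0=\partial_{p_0}\chi$ has degree at most $1-n\delta=s-\kappa$, and $L_\chi p_0=-\partial_{q_0}\chi$ has degree at most $k-n\delta=s$. This proves (b).

For (c), let $n=1$ and $k=2\ell$. By (b), $\avg{vXu}$ has degree at most $0$. Its terms of negative degree or positive weight have order at most $-\eps$. It is enough to compute its part of degree zero at $y=0$.

We retain only terms of top degree. This replaces $V$ and $W$ by their leading terms, and \eqref{eq:fixed} becomes
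\[
X\chi=\Pi\Big(\frac{\alpha}{k}(q_1-q_0)^k+q_0^{2k-1}\partial_{p_0}\chi-p_0\partial_{q_0}\chi\Big).
\]
Let $\chi_1q_0+\chi_2p_0$ be the part of $\chi$ that is linear in $y$. Since $k-1$ is odd, $\avg{q_1^{k-1}}=0$. We obtain $X\chi_1=-\alpha q_1^{k-1}$ and $X\chi_2=-\chi_1$. At $y=0$ we have $u=\chi_2$ and $v=-\chi_1$, so
\[
\avg{vXu}=\alpha^2\avg{(X^{-1}q_1^{k-1})^2}.
\]

Parametrize the half orbit $q_1>0$ by $q_1^k=R\cos\varphi$ and $p_1=-k^{-1/2}R\sin\varphi$, where $|\varphi|<\pi/2$. Then $X\varphi=\sqrt k\,q_1^{k-1}$. Thus $X^{-1}q_1^{k-1}$ equals $\varphi/\sqrt k$ on this half orbit, and it extends to the other half as an odd function of $(q_1,p_1)$. The element of time is proportional to $(\cos\varphi)^{1/k-1}\dee\varphi$. This gives \eqref{eq:Tc}.
\end{proof}

\subsection{Concluding the proof of Proposition~\ref{prop:F}}\label{sec:baths}

\begin{proof}
The first-order part of $\Lc$ is $Df=\{f,H\}-\gamma p_0\{q_0,f\}$. By Lemma~\ref{lem:normal},
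\[
e^{L_\chi}De^{-L_\chi}=X+D_1+D_2,
\]
where
\[
D_1f=\{f,Z\}-\gamma p_0\partial_{p_0}f,\qquad
D_2f=-\gamma v\,\partial_{p_0}f-\gamma(p_0+v)\{u,f\}.
\]
The operator $D_1$ commutes with $X$ and annihilates $G$, so it commutes with averaging. It raises the degree by at most $\kappa$ and the order by at most $\kappa-\kappa\eps$. The operator $D_2$ lowers the degree by at least $k-s$.

We have $(X+D_1+D_2)G=-\gamma(p_0+v)Xu$. The mean of this series is $-\gamma\avg{vXu}$. Let $g$ be its part of mean zero, which has degree at most $k+s$. The series
\[
\phi=-\sum_{j\ge0}(-X^{-1}D_1)^jX^{-1}g
\]
converges in the filtration by order. It has degree at most $1+s$ and solves $(X+D_1)\phi=-g$. Hence
\[
(X+D_1+D_2)(G+\phi)=-\gamma\avg{vXu}+D_2\phi,
\]
and $D_2\phi$ has degree at most $2s-\kappa\le-1$.

Put $\hat F=e^{-L_\chi}(G+\phi)$. Then $\hat F-G$ has degree at most $2k-\delta=2\ell$. In the supercritical case $\avg{vXu}$ has degree at most $2s\le-2$, so $D\hat F$ has degree at most $-1$. In the critical case, Lemma~\ref{lem:normal}(c) shows that $D\hat F+\gamma T_c$ has order at most $-\eps$.

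Obtain $F$ by deleting from $\hat F-G$ the monomials of order less than $-2k$. What remains is a finite sum, and so a smooth function. Since $D$ raises the order by at most $\kappa$, the bounds on $D\hat F$ give the same order bounds for $DF$. The degree bound for $F-G$ gives \eqref{eq:Fclose}. It also gives
\[
\gamma\big(T\partial_{p_0}^2+T_\infty\partial_{p_n}^2\big)F=\gamma T_\infty+O(A^{-\delta})\qquad\text{on }\Dc .
\]
Adding $DF$ proves \eqref{eq:LF}.
\end{proof}

\section{Nonexistence of stationary measures}\label{sec:nonexist}

Section~\ref{sec:rest} gives two ways of controlling $h$, one for each case. Section~\ref{sec:excursions} uses them to construct long excursions, and Section~\ref{sec:finish} shows that these rule out a stationary measure.

\subsection{The energy of the remaining oscillators}\label{sec:rest}

The net heat received from the cold bath is
\[
Q_t=\gamma\int_0^t(T-p_0^2)\,\dee s+\sqrt{2\gamma T}\int_0^tp_0\,\dee B^0_s .
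\]
By It\^o's formula,
\begin{equation}\label{eq:balance}
H(x_t)=H(x_0)+Q_t+\gamma T_\infty t+\sqrt{2\gamma T_\infty}\int_0^tp_n\,\dee B^1_s .
\end{equation}

\begin{lemma}\label{lem:heat}
Suppose that $x_0$ is independent of the noise and has a density bounded by $M$. For all $t,a,R\ge0$,
\begin{align}
\P\big(Q_t\ge a,\ H(x_t)\le R\big)&\le Me^{-a/T}\operatorname{Vol}\{H\le R\},\label{eq:heat1}\\
\P\Big(\sup_{t\le s\le t+1}(Q_s-Q_t)\ge a\Big)&\le e^{\gamma-a/T}.\label{eq:heat2}
\end{align}
\end{lemma}

\begin{proof}
The process $\exp(Q_t/T-\gamma t)$ is the stochastic exponential of $\sqrt{2\gamma/T}\int_0^tp_0\,\dee B^0_s$. The maximal inequality for nonnegative supermartingales gives \eqref{eq:heat2}.

The corresponding Girsanov transformation adds $2\gamma p_0$ to the drift of $p_0$, and so reverses the sign of the friction. Let $\Psi_t$ be the solution map of the equation with reversed friction. For this equation the drift of $H$ is at most $CH$, so there is no explosion. Hence, for $g\ge0$,
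\[
\E_x\big[e^{Q_t/T}g(x_t)\big]=e^{\gamma t}\,\E\,g(\Psi_t(x)).
\]
The noise is additive and the new drift has divergence $\gamma$. For each noise path, $\Psi_t$ is therefore injective on its domain, with Jacobian determinant $e^{\gamma t}$. Integration in $x$ gives
\[
\int\E_x\big[e^{Q_t/T}g(x_t)\big]\,\dee x\le\int g\,\dee x .
\]
Take $g=\mathbf 1_{\{H\le R\}}$ and apply Markov's inequality to obtain \eqref{eq:heat1}.
\end{proof}

In the critical case the forced oscillator loses energy at a rate of order one, so energy balance is not enough. We use instead that the other oscillator is damped.

\begin{lemma}\label{lem:pair}
In the critical case there is $\vartheta\in(0,1)$ with the following property. Let $R$ be large, $H(x_0)\le R$, and $\sup_{t\le1}|\xi_t|\le R^{\eps/2}$. Put $\Delta=R^{1-3\eps/2}$. Then, for $t\le1$,
\[
|G(x_t)-G(x_0)|\le C\Delta,\qquad h(x_t)\le h(x_0)+C\Delta,\qquad h(x_1)\le\vartheta h(x_0)+C\Delta .
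\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unit}, $|q|\lesssim R^{2\eps}$ and $|p|\lesssim R^{1/2}$ on $[0,1]$. Since $k=2\ell$, both $|V'(q_i)|$ and $|p|\,|W'(r_1)|$ are $O(R^{1-2\eps})$. Differentiating $G$ and $h$ along $(q,p-\xi)$ gives
\[
G(x_t)=G(x_0)+O(\Delta),\qquad h(x_t)=h(x_0)-\gamma\int_0^tp_0^2\,\dee s+O(\Delta).
\]
This proves the first two bounds. It also shows that $h(x_1)\le h(x_t)+C\Delta$.

Integrating the derivative of $q_0(p_0-e_0\cdot\xi)$ gives
\[
\int_0^1q_0V'(q_0)\,\dee t=\int_0^1p_0^2\,\dee t+O(R^{1/2+2\eps}).
\]
The error is $O(\Delta)$, because $\eps\le1/8$. Since $V(x)\le CxV'(x)+C'$, we conclude that
\[
h(x_1)\lesssim\int_0^1p_0^2\,\dee t+\Delta\lesssim h(x_0)-h(x_1)+C\Delta .
\]
Rearranging proves the third bound.
\end{proof}

\subsection{Long excursions}\label{sec:excursions}

Fix a closed ball $\mathcal O\subset\R^{2n+2}$ of positive radius. Let $\mathcal O_E$ be its translate by $\sqrt{2E}$ in the $p_n$ direction. On $\mathcal O_E$ we have $G=E+o(E)$ and $H-G=O(1)$. Put $b=\eps/10$ and $N_t=E+t$, and define
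\[
\tau=\inf\big\{t\ge0:\ G(x_t)\le N_t^{1-b}\ \text{ or }\ H(x_t)\ge N_t^{1+b}\ \text{ or }\ h(x_t)\ge G(x_t)^{1-\eps}\big\}.
\]
For large $E$, a solution starting in $\mathcal O_E$ remains in $\Dc$ up to time $\tau$.

\begin{proposition}\label{prop:tail}
Assume either the supercritical case, or the critical case with $T_\infty\ge T_c$. Let $E$ be sufficiently large, and let $x_0$ be uniformly distributed on $\mathcal O_E$, independently of the noise. There is $c>0$ such that
\[
\P(\tau>t)\ge\frac{c}{t\log t}\qquad\text{for all large }t.
\]
\end{proposition}

We first show that the last two conditions in the definition of $\tau$ are rarely the cause of stopping.

\begin{lemma}\label{lem:bad}
In the setting of Proposition~\ref{prop:tail}, uniformly in large $E$ and integers $j\ge0$,
\[
\P\big(j\le\tau<j+1,\ G(x_\tau)>N_\tau^{1-b}\big)\lesssim N_j^{-4}.
\]
\end{lemma}

\begin{proof}
Write $N=N_j$, and call an event negligible if its probability is $O(N^{-4})$. By \eqref{eq:moments}, outside a negligible event we have $H(x_t)<N^{1+b}$ for all $t\le j+1$. On the event in the statement we then have
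\[
h(x_\tau)=G(x_\tau)^{1-\eps}\ge N^{1-\eps-b}.
\]
It suffices to show that, outside a negligible event, $j\le\tau<j+1$ implies
\begin{equation}\label{eq:hgoal}
h(x_\tau)\lesssim N^{1-3\eps/2+b}.
\end{equation}

In the critical case take $R=N^{1+b}$. Outside a negligible event, the oscillation of $\xi$ is at most $R^{\eps/2}$ on each interval $[i,i+1]$ with $i\le j$. Applying Lemma~\ref{lem:pair} on these intervals in turn gives $h(x_t)\lesssim R^{1-3\eps/2}$ for all $t\le j+1$. This proves \eqref{eq:hgoal}.

In the supercritical case, subtract It\^o's formula for $F$ from \eqref{eq:balance}:
\begin{equation}\label{eq:HF}
(H-F)(x_\tau)=(H-F)(x_0)+Q_\tau+\int_0^\tau(\gamma T_\infty-\Lc F)\,\dee t-\int_0^\tau\nabla_p(F-G)\cdot\dee\xi .
\end{equation}
We estimate the terms on the event $j\le\tau<j+1$.
\begin{itemize}
\item The volume of $\{H\le R\}$ grows polynomially in $R$. By Lemma~\ref{lem:heat}, $Q_\tau\le2N^{1/2}$ outside a negligible event.
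\item By \eqref{eq:LF} and $A^{-1}=G^{-2\eps}\le N_t^{-2\eps(1-b)}$, the time integral is $O(N^{1-2\eps(1-b)})$.
\item By \eqref{eq:Fclose}, $|\nabla_p(F-G)|^2\lesssim G^{1-2/k}$. The quadratic variation of the stochastic integral up to $\tau\wedge(j+1)$ is therefore $O(N^{2-8\eps+b})$. The exponential martingale inequality bounds the integral by $N^{1-4\eps+b}$ outside a negligible event.
\item At times $0$ and $\tau$ we have $|F-G|\lesssim G^{1-1/k}\lesssim N^{1-4\eps+b}$.
\end{itemize}
Since $h\le H-G$ and $(H-G)(x_0)=O(1)$, these bounds and \eqref{eq:HF} give \eqref{eq:hgoal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
In both cases $\Lc F\ge-CA^{-\eps}$ on $\Dc$. We make the drift positive by a slightly convex change of variable. Put $\eta=\eps/(40k)$ and $a=\gamma T_\infty\eta(1-\eta)/(k+1)$, and let
\[
U=F-F^{1-\eta}-aG^{-1-\eta}q_np_n .
\]
As $G\to\infty$ in $\Dc$, we have $U/G\to1$ and $A^{-\eps}=o(G^{-\eta})$. By \eqref{eq:Fclose},
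\[
\Lc(F-F^{1-\eta})\ge(k+1)aG^{-1-\eta}p_n^2-o(G^{-\eta}).
\]
Next, $X(q_np_n)=(k+1)p_n^2-2kG+O(A^{2k-1})$ and $|W'(r_n)|\lesssim A^{2\ell-1}$. It follows that
\[
\Lc(G^{-1-\eta}q_np_n)=G^{-1-\eta}\big((k+1)p_n^2-2kG\big)+o(G^{-\eta}).
\]
Hence $\Lc U\ge aG^{-\eta}$ on $\Dc$ when $G$ is large.

Before time $\tau$ we have $G\le N_t^{1+b}$, and $\eta(1+b)<b$. Thus, for large $E$,
\[
Y_t=U(x_t)-2N_t^{1-b}
\]
is a submartingale when stopped at $\tau$. It satisfies $Y_0\ge E/2$ and $Y_t\le2G(x_t)\le2H(x_t)$ for $t\le\tau$. Also $Y_\tau\le0$ if $G(x_\tau)\le N_\tau^{1-b}$. Lemma~\ref{lem:bad} therefore gives
\[
\frac E2\le\E Y_{t\wedge\tau}\le2\,\E\big[H(x_t);\,\tau>t\big]+C\sum_{j\ge0}N_j^{1+b}N_j^{-4}.
\]
Fix $E$ so large that this implies $\E[H(x_t);\tau>t]\ge1$ for all $t$. By H\"older's inequality and \eqref{eq:moments},
\[
1\le(2E+Cmt)\,\P(\tau>t)^{1-1/m}.
\]
The choice $m=\lceil\log t\rceil$ proves the proposition.
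\end{proof}

\subsection{Concluding the proof of nonexistence}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}, and of Theorem~\ref{thm:critical} for $T_\infty\ge T_c$]
Suppose that $\mu$ is stationary. We first check H\"ormander's condition. Consider the $C^\infty$-module generated by the drift, the noise fields and their iterated brackets. It is closed under brackets and contains $\partial_{p_0}$. If it contains $\partial_{p_j}$ for all $j\le i$, then bracketing with the drift shows that it contains $\partial_{q_i}$. For $i<n$, bracket the drift $2\ell-1$ times with $\partial_{q_i}$. The result is a nonzero constant multiple of $\partial_{p_{i+1}}$, modulo the fields $\partial_{p_j}$ with $j\le i$. By induction, the brackets span the tangent space at every point. By H\"ormander's theorem \cite{Hor}, $\mu$ has a smooth density.

By Bony's maximum principle \cite{Bony}, the zero set of a nonnegative smooth solution of $\Lc^*\varrho=0$ is invariant under the flows of the noise fields, in both time directions. Choose a closed ball $\mathcal O$ on which the density of $\mu$ is positive. The density is then positive on every translate $\mathcal O_E$. Fix $E$ as in Proposition~\ref{prop:tail}. By compactness, $\mu$ dominates a positive multiple of the uniform measure on $\mathcal O_E$.

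Choose an integer $j_0\ge1$ with $N_{j_0}^{1-b}>\sup_{\mathcal O_E}G$. If $\tau>m$, then $x_j\notin\mathcal O_E$ for $j_0\le j\le m$. Let $(x_j)_{j\in\Z}$ be the stationary chain with marginal $\mu$ and kernel $\Pc_1$. For $m\ge j_0$, set
\[
\mathcal A_m=\big\{x_{-m}\in\mathcal O_E,\ \ x_j\notin\mathcal O_E\text{ for }j_0-m\le j\le0\big\}.
\]
Stationarity and Proposition~\ref{prop:tail} give $\P(\mathcal A_m)\ge c'/(m\log m)$ for large $m$. Thus $\sum_m\P(\mathcal A_m)=\infty$. However, $\mathcal A_m$ and $\mathcal A_{m'}$ are disjoint whenever $m'\ge m+j_0$, so this sum is at most $j_0$. This is a contradiction.
\end{proof}

\section{Existence below the critical forcing}\label{sec:critical}

It remains to treat the critical case with $T_\infty<T_c$. We combine the negative drift of $F$ inside $\Dc$ with the decay of $h$ from Lemma~\ref{lem:pair}.

\begin{proof}[Proof of Theorem~\ref{thm:critical} for $T_\infty<T_c$]
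Choose $\lambda\in(0,1)$ so small that
\[
\lambda(T+T_\infty)+(1-\lambda)(T_\infty-T_c)<0,
\]
and define the measurable function
\[
S=\lambda H+(1-\lambda)\big(G+(F-G)\mathbf 1_{\Dc}\big).
\]
After increasing $G_0$, we have $S\approx H$. By \eqref{eq:LH} and \eqref{eq:LF}, we also have $\Lc S\le-2c<0$ in the interior of $\Dc$. Since $k=2\ell$, both $W(r_1)$ and $(F-G)\mathbf 1_\Dc$ are $O(H^{1/2})$. Hence
\begin{equation}\label{eq:S}
S=G+\lambda h+O(H^{1/2}).
\end{equation}

Let $E=H(x)$ be large, and let $\mathcal G$ be the event $\sup_{t\le1}|\xi_t|\le E^{\eps/2}$. Its complement has probability smaller than any power of $1/E$. By \eqref{eq:moments} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:offG}
\E_x\Big[\sup_{t\le1}S(x_t);\ \mathcal G^c\Big]=o(1).
\end{equation}

Suppose first that $h(x)\le E^{1-\eps}/4$. Then $G(x)=E+o(E)$. On $\mathcal G$, Lemma~\ref{lem:pair} keeps $x_t$ in the interior of $\Dc$ for $t\le1$. Apply It\^o's formula up to the exit time from that interior, and use \eqref{eq:offG}. This gives $\Pc_1S(x)\le S(x)-c$.

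Suppose next that $h(x)>E^{1-\eps}/4$. On $\mathcal G$, Lemma~\ref{lem:pair} and \eqref{eq:S} give
\[
S(x_1)\le S(x)-\tfrac14\lambda(1-\vartheta)E^{1-\eps}+O(E^{1-3\eps/2}).
\]
By \eqref{eq:offG}, we again have $\Pc_1S(x)\le S(x)-c$.

We have shown that $\Pc_1S\le S-c+C\mathbf 1_{\{H\le E_0\}}$ for some $C$ and $E_0$. A Feller chain has an invariant probability measure if it satisfies such an inequality with a finite nonnegative function and a compact exceptional set \cite[Theorem~12.3.4]{MT}. If $\mu_1$ is such a measure for $\Pc_1$, then $\int_0^1\mu_1\Pc_t\,\dee t$ is stationary for \eqref{eq:SDE}.
\end{proof}

\end{document}
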